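# Splitting schemes for piecewise deterministic samplers: non-smooth rates and uniform-in-time error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertazzi, Dobson and Monmarché proved that splitting schemes for piecewise deterministic Markov processes have weak order two. Their theorem needs twice differentiable jump rates, and its constant grows exponentially in time. We show that order two persists when the characteristics are only differences of convex functions. This covers the Zig-Zag and Bouncy Particle samplers with their canonical rates. For the Zig-Zag sampler, in any dimension, we prove the second order bound uniformly in time. It holds in total variation when the initial law has a regular density, and the invariant measure has an expansion with a fourth order remainder. For the Bouncy Particle sampler we show that the stationary bias has order two in total variation. An example shows that, for general processes, ergodicity alone gives no positive order uniformly in time.

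## 1 Introduction

A piecewise deterministic Markov process (PDMP) on a set $E$ follows the flow $\varphi_t$ of a vector field $\Phi$ and jumps at random times. Its generator is
$$\mathcal Lf=\langle\Phi,\nabla f\rangle+Jf,\qquad Jf(z)=\lambda(z)\int_E\big(f(y)-f(z)\big)Q(z,dy).\tag{1}$$
We write $P_t$ for its semigroup and $T_tf=f\circ\varphi_t$. Sampling the jump times exactly requires good bounds on $\lambda$, which are often unavailable. Bertazzi, Dobson and Monmarché (2025), henceforth BDM, proposed to simulate instead the Markov chain $(\bar Z_n)$ with kernel
$$\bar P=T_{\delta/2}\,e^{\delta J}\,T_{\delta/2},\tag{2}$$
called **DJD**, or one of its symmetric variants. With $t_n=n\delta$, their main theorem reads
$$|\bar P^ng(z)-P_{t_n}g(z)|\le C\,e^{Rt_n}\,t_n\,G(z)\,\|g\|\,\delta^2\tag{3}$$
for test functions with two bounded derivatives along the flow.

This estimate has three limitations.

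1. It assumes that $\lambda$ and $P_tg$ are twice differentiable along the flow. The rates used in sampling are positive parts, so (3) covers neither of the two main unadjusted algorithms of BDM.
2. It says nothing about long runs. BDM expect a uniform-in-time version and leave it open.
3. It does not control the invariant measure, whose expansion in $\delta$ is an assumption in their Section 4.

#### Main contributions of the paper

- Theorem 2 gives order two on bounded time intervals for all symmetric schemes, under conditions on the characteristics alone. It applies to the canonical Zig-Zag and Bouncy Particle samplers.
- Theorem 5, the main result, replaces $e^{Rt_n}t_n$ in (3) by a constant for the Zig-Zag sampler. It allows canonical rates, any dimension and any starting point.
- Theorems 6 and 7 give second order bounds in weighted total variation.
- Theorem 8 proves, in total variation, the expansion assumed by BDM for the Zig-Zag sampler, and identifies its coefficient in any dimension.

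Some limits should be stated. For the Bouncy Particle sampler we treat bounded times and times beyond $C\log(1/\delta)$, and the range in between remains open. Theorem 2 assumes a finite speed of propagation, which the abstract setting of (3) does not. Our constants are not explicit in the dimension.

#### Organisation of the paper

Section 2 concerns bounded time intervals. Section 3 contains the long-time bounds, and Section 4 the expansion of the invariant measure. The proofs are in the appendices.

#### Comparison to related works

*Discretisations of PDMPs.* Bertazzi, Bierkens and Dobson (2022) prove uniform-in-time weak bounds for first order schemes, and exponential decay of the first derivative of a Zig-Zag semigroup. Their higher order schemes need higher order approximations of the rates and are analysed on bounded time intervals. The closest result to ours is that of Gouraud, Journel and Monmarché (2024). For a Langevin diffusion with velocity jumps, on the torus, they obtain a second order long-time bound and a weak expansion with remainder $O(\delta^3)$. Their proof needs the diffusion and smooth rates, and explicitly excludes the positive part. Lu and Luo (2026) study the complementary question of the cost of exact simulation by thinning.

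*Earlier ideas used here.* Reading the splitting error as a quadrature error goes back to Jahnke and Lubich (2000). The use of a Poisson equation for the bias follows Talay and Tubaro (1990) and Leimkuhler, Matthews and Stoltz (2016). Lemma 9 is a weighted form of the composition rule of Hartman (1959) and Veselý and Zajíček (1989). The quantity $\mathcal W$ in Appendix C is the exponent in the Metropolis ratio of BDM, and we use it as Sivak, Chodera and Crooks (2013) use the "shadow work".

### 1.1 Main examples

In both examples $\varphi_t(x,v)=(x+tv,v)$, and the target is $\pi\propto e^{-\psi}$ on $\mathbb R^d$. The invariant law $\mu$ is the product of $\pi$ and the uniform law on velocities.

**Example 1** (Zig-Zag sampler, ZZS; Bierkens, Fearnhead and Roberts, 2019). Here $v\in\{\pm1\}^d$ and
$$Jf(x,v)=\sum_{i=1}^d\lambda_i(x,v)\,[f(x,R_iv)-f(x,v)],\qquad\lambda_i(x,v)=\Theta(v_i\partial_i\psi(x)),$$
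where $R_i$ changes the sign of $v_i$. We allow the *canonical* choice $\Theta(s)=s_+$, and the smooth choice $\Theta(s)=\log(1+e^s)$, for which BDM verify the hypotheses of (3). The scheme (2) is called **DBD** in this case.

**Example 2** (Bouncy Particle sampler, BPS; Bouchard-Côté, Vollmer and Doucet, 2018). Here $v\in\mathbb S^{d-1}$ and $J=J^B+J^R$. With $p=\nabla\psi(x)$, the part $J^B$ replaces $v$ by $v-2\langle v,p\rangle p/|p|^2$ at rate $\langle v,p\rangle_+$. The part $J^R$ resamples $v$ uniformly at rate $\lambda_r>0$. The scheme **RDBDR** is
$$\bar P=e^{\delta J^R/2}\,T_{\delta/2}\,e^{\delta J^B}\,T_{\delta/2}\,e^{\delta J^R/2}.$$

## 2 Convergence of the splitting schemes

Let $J=\sum_aJ^a$ be a finite sum of jump generators. A *symmetric scheme* is a kernel
$$\bar P=T_{s_1\delta}\,e^{\omega_1\delta J_1}\,T_{(s_2-s_1)\delta}\cdots e^{\omega_m\delta J_m}\,T_{(1-s_m)\delta},\qquad0\le s_1\le\dots\le s_m\le1.\tag{4}$$
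Each $J_j$ is one of the $J^a$, the positive weights $\omega_j$ attached to each $J^a$ sum to one, and $(s_{m+1-j},\omega_{m+1-j},J_{m+1-j})=(1-s_j,\omega_j,J_j)$. Both **DJD** and **RDBDR** have this form. Throughout, $0<\delta\le1$.

On a compact set $K$, let $\|f\|_{\mathrm{Lip}(K)}$ be the supremum of $|f|$ plus the Lipschitz constant of $f$. For convex $K$ set
$$\|f\|_{\mathrm{DC}(K)}=\inf\big\{\|f_1\|_{\mathrm{Lip}(K)}+\|f_2\|_{\mathrm{Lip}(K)}:\ f=f_1-f_2,\ f_1,f_2\text{ convex}\big\}.$$
We call $f$ *DC* if this is finite, and treat vector-valued maps componentwise. Functions with a Lipschitz gradient are DC, and so are $s_+$ and $|x|$.

**Assumption 1.** The set $E\subset\mathbb R^N$ is the union of an increasing family of compact convex sets $(K_r)_{r\ge0}$, and the following hold for every $r$.

(a) $\varphi_s(K_r)\subset K_{r+s}$ for $s\ge0$, and $(s,z)\mapsto\varphi_s(z)$ is DC on $[0,r]\times K_r$.

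(b) Each $J^a$ has the form
$$J^af(z)=\int\lambda(z,\theta)\,[f(F(z,\theta))-f(z)]\,\varrho(d\theta),$$
with $\varrho$ a finite measure, $\lambda\ge0$ and $F(K_r,\theta)\subset K_r$. The functions $\lambda(\cdot,\theta)$ and $(\lambda F)(\cdot,\theta)$ are bounded in $\mathrm{DC}(K_r)$ uniformly in $\theta$.

The jump map $F$ itself may be discontinuous, as it is for the BPS at critical points of $\psi$.

**Theorem 2.** *Under Assumption 1, fix a symmetric scheme and $r,T>0$. There are $C,R$ such that, for all $\delta$, all $z\in K_r$ and all $g$,*
$$\sup_{t_n\le T}|\bar P^ng(z)-P_{t_n}g(z)|\le C\,\|g\|_{\mathrm{DC}(K_R)}\,\delta^2.$$

*Proof.* See Appendix A.3. ∎

**Example 3** (ZZS and BPS continued). Let $\psi\in C^3$. Let the velocity range over $[-1,1]^d$ for the ZZS and over the closed unit ball for the BPS, and take $K_r=\{|x|_\infty\le r\}$. By Lemma 9, products and compositions of DC maps are DC. This gives Assumption 1 for the ZZS and for $J^R$.

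For $J^B$, the rate $\lambda=\langle v,p\rangle_+$ is DC, and
$$\lambda F=\big(\lambda x,\ \lambda v-2|p|\,G(p/|p|,v)\big),\qquad G(e,v)=\langle e,v\rangle_+^2\,e,$$
with the convention $0/|0|=0$. The map $G$ has a Lipschitz derivative, and $|p|$, $p$ and $|p|v$ are DC. Lemma 9 with weight $|p|$ shows that $\lambda F$ is DC. Thus Theorem 2 covers both samplers for every $C^3$ potential.

One might hope that ergodicity makes Theorem 2 uniform in time. In general it does not.

**Proposition 3.** *For every $\varepsilon>0$ there is a uniformly ergodic PDMP with smooth characteristics, satisfying Assumption 1 on a compact set, with the following property. For some smooth $g$ and some $z$, the scheme **DJD** satisfies $\sup_n|\bar P^ng(z)-P_{t_n}g(z)|\ge\delta^\varepsilon$ along a sequence $\delta\to0$.*

*Proof.* See Appendix A.4. ∎

## 3 Long-time error bounds

### 3.1 Main results

For the ZZS we use the conditions under which Bierkens, Roberts and Zitt (2019) prove exponential ergodicity, together with a mild bound on third derivatives.

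**Assumption 4.** The potential $\psi\ge0$ is $C^3$ and has a nondegenerate local minimum. Moreover $\nabla^3\psi$ grows at most polynomially, and
$$\frac{1+|\nabla^2\psi(x)|}{|\nabla\psi(x)|}\to0,\qquad\frac{|\nabla\psi(x)|}{\psi(x)}\to0\qquad\text{as }|x|\to\infty.$$

Neither convexity nor a Lipschitz gradient is required. For instance, $(1+|x|^2)^{q/2}$ qualifies for every $q>1$.

For a continuous function $\phi$ of one variable, $|\phi''|(I)$ denotes the total variation on $I$ of its distributional second derivative. For $\alpha>0$ set $\|g\|_\alpha=\sup|g|e^{-\alpha\psi}$. For $g$ locally Lipschitz in $x$, set
$$N_\alpha(g)=\|g\|_\alpha+\|\nabla_xg\|_\alpha+\sup_{i,x,v}e^{-\alpha\psi(x)}\,\big|\big(s\mapsto g(x+se_i,v)\big)''\big|\big((0,1)\big).$$
Let $\mathcal D$ be the class of $g$ with $N_\alpha(g)<\infty$ for all $\alpha>0$. It contains the $C^2$ functions with polynomially bounded derivatives, and the functions of polynomial growth that are convex in $x$.

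**Theorem 5.** *Consider the scheme **DBD** for the ZZS, with canonical or smooth rates, under Assumption 4. For every $\beta>0$ there are $\alpha,c,C>0$ such that, for all $g\in\mathcal D$,*
$$N_\beta\big(P_tg-\mu(g)\big)\le Ce^{-ct}N_\alpha(g)\qquad\text{for all }t\ge0,\tag{5}$$
*and, for all $\delta\in(0,1]$ and all $(x,v)$,*
$$\sup_{n\ge0}\,|\bar P^ng(x,v)-P_{t_n}g(x,v)|\le C\,e^{\beta\psi(x)}\,N_\alpha(g)\,\delta^2.\tag{6}$$

*Proof.* See Appendix B. ∎

Started at $x$, the chain stays on $x+\delta\mathbb Z^d$. Hence (6) cannot extend to all bounded, or all Lipschitz, test functions. The obstruction disappears when the initial law is regular. For a signed measure $\eta$, write $\|\eta\|_*=\int e^{\psi/32}\,d|\eta|$. Up to a constant, this norm dominates both the total variation and the 1-Wasserstein distance.

**Theorem 6.** *Consider the scheme **DBD** for the canonical ZZS under Assumption 4. There are $\alpha,C,\delta_0>0$ such that, for every probability measure $\nu=f\mu$ with $f\in\mathcal D$ and every $\delta\le\delta_0$,*
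$$\sup_{n\ge0}\|\nu\bar P^n-\nu P_{t_n}\|_*\le C\,N_\alpha(f)\,\delta^2.$$

*Proof.* See Appendix C.3. ∎

For the BPS we rely on the ergodicity theorem of BDM (Section 3.1 there). Write $\|\eta\|_V=\int V\,d|\eta|$. Suppose that $d\ge2$, that $\nabla^2\psi$ is bounded, and that for some $C$
$$C^{-1}|x|^2-C\le\psi(x)\le C|x|^2+C,\qquad C^{-1}|x|-C\le|\nabla\psi(x)|\le C|x|+C.$$
That theorem provides $a,c,C,\delta_0>0$ and $V\ge1$ with $e^{|x|/a}/a\le V\le ae^{a|x|}$ such that, for $\delta\le\delta_0$, the chain has a unique invariant law $\mu_\delta$ and
$$\|\nu\bar P^n-\nu'\bar P^n\|_V\le Ce^{-ct_n}\|\nu-\nu'\|_V\tag{7}$$
for all probability measures $\nu,\nu'$.

**Theorem 7.** *Consider the scheme **RDBDR** for the BPS under these conditions. Suppose also that $\psi\in C^3$ and $\nabla^3\psi$ grows at most polynomially. Then, for $\delta\le\delta_0$,*
$$\|\delta_z\bar P^n-\mu\|_V\le C\big(V(z)e^{-ct_n}+\delta^2\big),\qquad\|\mu_\delta-\mu\|_V\le C\delta^2.$$

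*Proof.* See Appendix C.2. ∎

### 3.2 Proof strategy

Up to $O(\delta^3)$, the error of one step is a quadrature error for the function $s\mapsto JP_{t-s}g(\varphi_sz)$. A step that crosses a kink of this function may have an error of order $\delta^2$. We therefore bound the total curvature of the function over a unit of time, instead of bounding each step.

For the ZZS, translations commute with the flow, so derivatives of $P_tg$ solve the backward equation with a source term. For second derivatives the source is a singular measure, and ergodicity in a weighted supremum norm does not apply to it. The key step is Lemma 12. It shows that $P_t$ also mixes in a norm which is $L^1$ along one coordinate and $L^\infty$ in the others.

## 4 Expansion of the invariant measure

The **DBD** chain has many invariant laws. As in BDM, we single out the one reached from $\mu$. Write $\psi_k(x,v)=\nabla^k\psi(x)[v,\dots,v]$.

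**Theorem 8.** *In the setting of Theorem 6, suppose that $\psi\in C^5$ and $\nabla^5\psi$ grows at most polynomially. For $\delta\le\delta_0$, the limit $\mu_\delta=\lim_n\frac12(\mu\bar P^n+\mu\bar P^{n+1})$ exists, is invariant for $\bar P$, and satisfies*
$$\|\mu_\delta-(1-\delta^2f_2)\mu\|_*\le C\delta^4,$$
*where*
$$f_2(x,v)=\frac18\Big(\pi(\Delta\psi)-\langle v,\nabla^2\psi(x)v\rangle\Big)-\frac1{12}\int_0^\infty P_t\psi_3(x,-v)\,dt.$$

*Proof.* See Appendix D. ∎

For $d=1$ we have $\psi_3=\mathcal L\psi''$. Hence $f_2=(\pi(\psi'')-\psi'')/24$, which is the expression BDM derive from their assumption. For $\psi(x)=\frac12\langle x,Ax\rangle$ and $d\ge2$, the theorem gives $\mu_\delta(v_1v_2)=A_{12}\delta^2/4+O(\delta^4)$. So the order two in Theorems 5 and 6 is optimal.

## Appendix A. Proofs of Section 2

Started in $K_r$, the process stays in $K_{r+t}$ up to time $t$, and its jump rate is bounded there. Hence $u_t=P_tg$ is the unique locally bounded solution of
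$$u_t=T_tg+\int_0^tT_sJu_{t-s}\,ds.\tag{8}$$
If a locally bounded source $H_{t-s}$ is added to $Ju_{t-s}$, the solution becomes $P_tg+\int_0^tP_{t-r}H_r\,dr$. We refer to this as Duhamel's formula.

### A.1 Differences of convex functions

**Lemma 9.** *Let $K,K'$ be compact and convex. Let $\lambda:K\to[0,\infty)$ and $F:K\to K'$ be such that $\lambda$ and $\lambda F$ are DC. Then $f\mapsto\lambda\,(f\circ F)$ is bounded from $\mathrm{Lip}(K')$ to $\mathrm{Lip}(K)$, and from $\mathrm{DC}(K')$ to $\mathrm{DC}(K)$. The bounds depend only on the dimension, on $L=1+\sup_{K'}|y|$, and on the DC norms of $\lambda$ and $\lambda F$.*

*Proof.* The Lipschitz bound follows from
$$\lambda(z')|F(z)-F(z')|\le|(\lambda F)(z)-(\lambda F)(z')|+L\,|\lambda(z)-\lambda(z')|.$$
Now let $f$ be convex with $\|f\|_{\mathrm{Lip}}\le1$. It is a supremum of affine functions $a_0+\langle a,y\rangle$ with $|a|\le1$ and $|a_0|\le L$. Write $\lambda$ and the components of $\lambda F$ as differences $p_j-q_j$ of convex Lipschitz functions, and set $h=L\sum_j(p_j+q_j)$. Each function $a_0\lambda+\langle a,\lambda F\rangle+h$ is convex. Hence so is their supremum $\lambda(f\circ F)+h$, which is also Lipschitz. ∎

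Taking $\lambda=1$ shows that compositions of DC maps are DC, and hence so are products. The unit ball of $\mathrm{DC}(K)$ is convex and compact in $C(K)$, so it is also stable under averaging.

### A.2 The error of one step

**Lemma 10.** *Let $(K_r)_{r\le1}$ be increasing compact sets, stable under jumps, with $\varphi_s(K_r)\subset K_{r+s}$. Let $\Lambda\ge1$ bound, on all these sets, the speed of the flow, the jump rates, and the norm of each $J^a$ on $\mathrm{Lip}(K_r)$. For $z\in K_0$ set $\phi^a(s)=J^aP_{\delta-s}f(\varphi_sz)$. Then*
$$|(\bar P-P_\delta)f(z)|\le\frac{\delta^2}2\sum_a|(\phi^a)''|\big((0,\delta)\big)+C\Lambda^3\delta^3\|f\|_{\mathrm{Lip}(K_1)},$$
*where $C$ depends only on the scheme.*

*Proof.* Write $O_k$ for a term bounded by $C(\Lambda\delta)^k\|f\|_{\mathrm{Lip}(K_1)}$. Let $f_j$ be the result of applying to $f$ the factors of (4) to the right of $e^{\omega_j\delta J_j}$. Set $f_0=\bar Pf$ and $s_0=0$. On $K_{s_j\delta}$,
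$$f_j=T_{(1-s_j)\delta}f+\sum_{l>j}T_{(s_l-s_j)\delta}\big(e^{\omega_l\delta J_l}-I\big)f_l.\tag{9}$$
All factors are Markov kernels, so $f_j=O_0$ and $f_j=f+O_1$. Substituting back into (9), and arguing in the same way with (8), we get
$$f_j=T_{(1-s_j)\delta}f+\delta\sum_{l>j}\omega_lJ_lf+O_2,\qquad P_sf=T_sf+sJf+O_2\quad(s\le\delta).\tag{10}$$
Taylor's formula for the exponential then gives
$$\big(e^{\omega_j\delta J_j}-I\big)f_j=\omega_j\delta J_jP_{(1-s_j)\delta}f+\delta^2\omega_jJ_j\Big(\frac{\omega_j}2J_j+\sum_{l>j}\omega_lJ_l-(1-s_j)J\Big)f+O_3.$$
Applying $T_{s_j\delta}$ changes the middle term by $O_3$. The middle terms sum to zero, because symmetry gives
$$\sum_j\omega_jJ_j\Big(\frac{\omega_j}2J_j+\sum_{l>j}\omega_lJ_l\Big)=\frac12J^2,\qquad\sum_j\omega_j(1-s_j)J_j=\frac12J.$$
Subtracting (8) from (9) with $j=0$ leaves
$$(\bar P-P_\delta)f(z)=\sum_a\Big(\delta\sum_{j:J_j=J^a}\omega_j\phi^a(s_j\delta)-\int_0^\delta\phi^a\Big)+O_3.$$
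By symmetry, each quadrature rule is exact on affine functions. Finally, $\phi^a$ differs from its affine interpolant on $[0,\delta]$ by at most $\frac\delta4|(\phi^a)''|((0,\delta))$. ∎

Given $g$, define a measure on $(0,t)$ and its mass near zero by
$$\kappa_{t,z}=\sum_a\big|\big(s\mapsto J^aP_{t-s}g(\varphi_sz)\big)''\big|,\qquad\bar\kappa(t,z)=\kappa_{t,z}\big((0,t\wedge1)\big).$$
The flow property gives
$$\kappa_{t-s,\varphi_sz}(I)=\kappa_{t,z}(s+I).\tag{11}$$
Let $b=\lfloor1/\delta\rfloor$, so that $t_b\in[1/2,1]$. Let $\mathcal F$ be the random set of those $k$ such that $b$ divides $k$, or a jump occurs between $\bar Z_{k-1}$ and $\bar Z_k$. From one element of $\mathcal F$ to the step before the next, the chain follows the flow. By (11), the curvature terms of these steps are masses of disjoint subintervals of $(0,1)$ under a single measure.

Now apply Lemma 10 to the telescoping sum
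$$\bar P^ng-P_{t_n}g=\sum_{k<n}\bar P^k(\bar P-P_\delta)P_{t_{n-k-1}}g.$$
We obtain
$$|\bar P^ng(z)-P_{t_n}g(z)|\le\sum_{k<n}\mathbb E_z\Big[\frac{\delta^2}2\mathbf 1_{k\in\mathcal F}\,\bar\kappa(t_{n-k},\bar Z_k)+\delta^3\,\ell(t_{n-k-1},\bar Z_k)\Big].\tag{12}$$
Here $\ell(t,y)=C\Lambda^3\|P_tg\|_{\mathrm{Lip}(K_1)}$, for any family of sets as in Lemma 10 with $y\in K_0$.

### A.3 Proof of Theorem 2

Iterating (8) gives
$$P_tg=\sum_{k\ge0}t^k\int T_{\sigma_0t}JT_{\sigma_1t}\cdots JT_{\sigma_kt}\,g\;d\sigma,$$
where $\sigma$ ranges over the simplex $\{\sigma_j\ge0,\ \sum_j\sigma_j=1\}$, of volume $1/k!$.

Regard each factor as an operator on functions of $(t,z)$. Set $\Omega_\rho=[0,T]\times K_\rho$ and $R=r+2T+1$. By Lemma 9, the operators $J^a$ and multiplication by $t$ are bounded on $\mathrm{DC}(\Omega_\rho)$. Likewise $T_{\sigma_jt}$ is bounded from $\mathrm{DC}(\Omega_{\rho+\sigma_jT})$ to $\mathrm{DC}(\Omega_\rho)$. These bounds are uniform in $\sigma_j$ and $\rho\le R$.

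The $k$-th term thus has norm at most $C^{k+1}\|g\|_{\mathrm{DC}(K_R)}/k!$ on $\Omega_{r+T+1}$. Hence $P_tg$ and $J^aP_tg$ are DC there, jointly in $(t,z)$, with norm at most $C\|g\|_{\mathrm{DC}(K_R)}$. By composition, the same holds for the functions that define $\kappa_{t,z}$.

A function of one variable satisfies $|\phi''|(I)\le2\|\phi\|_{\mathrm{DC}(I)}$. Therefore $\bar\kappa$ and $\ell$ are at most $C\|g\|_{\mathrm{DC}(K_R)}$ on $[0,T]\times K_{r+T}$. Each step contains a jump with probability at most $C\delta$, so the expected number of elements of $\mathcal F$ below $n$ is at most $C(1+T)$. Now apply (12). ∎

### A.4 Proof of Proposition 3

Let $E=\{\zeta\in\mathbb C:|\zeta|\le1\}\times[0,1]$ and $\varphi_s(\zeta,y)=(e^{2\pi isy}\zeta,y)$, and fix an integer $L\ge2$. At rate one the process jumps to $(\zeta^L,0)$. Also at rate one it jumps to the absorbing point $(0,0)$, so it is uniformly ergodic. Take $g=\operatorname{Re}\zeta$ and $z=(1,1)$.

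Let $N$ be the number of jumps of the first kind up to time $t$. Let $\tau$ be the time of the first one, with $\tau=t$ if $N=0$. Then $P_tg(z)=e^{-t}\,\mathbb E\cos(2\pi L^N\tau)$. On $\{N=k\}$ with $k\ge1$, the density of $\tau$ is the monotone function $e^{-t}(t-s)^{k-1}/(k-1)!$. Integrating by parts,
$$|P_tg(z)|\le e^{-2t}\Big(1+\sum_{k\ge1}\frac{t^{k-1}}{\pi L^k(k-1)!}\Big)\le2e^{-3t/2}.$$

The same formula holds for **DJD**, with $\tau$ replaced by the midpoint of its step when $N\ge1$. Take $\delta=2L^{-j}$ and $t_n=2j$. Then $L^N\tau$ is an integer whenever $N\ge j$, so
$$\bar P^ng(z)\ge e^{-2j}\big(1-2\,\mathbb P(N<j)\big).$$
Since $N$ is Poisson with mean $2j$, the error is at least $\frac12e^{-2j}=\frac12(\delta/2)^{2/\log L}$ for large $j$. It remains to choose $L$ with $2/\log L<\varepsilon$. ∎

## Appendix B. Proof of Theorem 5

### B.1 Preliminaries

Set $M(x)=1+\sup_{|y-x|_\infty\le1}|\nabla^2\psi(y)|$. Assumption 4 implies, as $|x|\to\infty$,
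$$\psi(x)/|x|\to\infty,\qquad\sup_{|y-x|\le r}\psi(y)\le2\psi(x)+C_r,\qquad M(x)=o(|\nabla\psi(x)|).\tag{13}$$
The first property follows by descending along the gradient, since $|\nabla\psi|\to\infty$. The other two follow from Grönwall's inequality for $\psi$ and $|\nabla\psi|$ along segments.

We call $f$ *tempered* if $\|f\|_\alpha<\infty$ for all $\alpha>0$. For norms indexed by a weight we drop the index, with the following convention:

> $A\lesssim B$ means that for every $\beta>0$ there are $\alpha,C>0$ with $A_\beta\le CB_\alpha$.

A rate $c>0$ appearing in such a bound may depend on $\beta$. Constants never depend on $t$, $\delta$, $h$ or the function being estimated. The relation is transitive. By (13), it absorbs polynomial factors and suprema over neighbourhoods of fixed size.

*Ergodicity.* Bierkens, Roberts and Zitt (2019, proof of Theorem 2) show that the ZZS is an irreducible aperiodic T-process. For each $\alpha\in(0,1)$, they also give a function $V$, equal to $e^{\alpha\psi}$ up to polynomial factors, with $\mathcal LV\le-\varepsilon V+C$. By Down, Meyn and Tweedie (1995, Theorem 5.2), $|P_tf-\mu(f)|\le Ce^{-ct}V\sup|f/V|$. Writing $P^0_tf=P_tf-\mu(f)$, we thus have
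$$\|P^0_tf\|\lesssim e^{-ct}\|f\|.\tag{14}$$

*Duality.* Let $Sf(x,v)=f(x,-v)$. For tempered $f,g$ we have the skew-reversibility relation (see Andrieu and Livingstone, 2021)
$$\mu(g\,P_tf)=\mu(f\,SP_tSg).\tag{15}$$
Indeed, since $\Theta(s)-\Theta(-s)=s$, integration by parts gives $\mu(g\,\mathcal Lf)=\mu(f\,S\mathcal LSg)$ for Lipschitz functions with compact support. By the series in Appendix A.3, $P_t$ preserves this class and is Lipschitz in $t$ on it. So $s\mapsto\mu(P_{t-s}f\cdot SP_sSg)$ is constant, and a monotone class argument extends the identity.

*The rates.* The function $\Theta$ is convex and 1-Lipschitz. Hence, for $\phi\in C^2$, the function $\Theta(\phi(s))+\frac12s^2\sup|\phi''|$ is convex. Consequently, on any segment of bounded length through $x$, the Lipschitz constant and the curvature $|(\cdot)''|$ of $\lambda_i$ are bounded by a polynomial in $x$. By the product rule, $N(Jf)\lesssim N(f)$.

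### B.2 Decay of derivatives

Fix a coordinate vector $e$. For $0<|h|\le1$ define
$$\tau_hf(x,v)=f(x+he,v),\qquad\Delta_h=\frac{\tau_h-I}h,\qquad\Delta^2_h=\frac{\tau_h+\tau_{-h}-2I}{h^2}.$$
Let $J'_h$ and $J''_h$ be the operator $J$ with each $\lambda_i$ replaced by $\Delta_h\lambda_i$ and by $\Delta^2_h\lambda_i$, respectively. Both annihilate constants. Moving the differences onto $e^{-\psi}$ gives
$$|\mu(\Delta_hf)|+|\mu(\Delta_h^2f)|\lesssim\|f\|.\tag{16}$$

**Lemma 11.** *For tempered $f$, we have $\|\Delta_hP_tf-P^0_t\Delta_hf\|\lesssim e^{-ct}\|f\|$.*

*Proof.* The operator $\Delta_h$ commutes with $T_s$, and $\Delta_h(Ju)=J\Delta_hu+J'_h\tau_hu$. Apply it to (8), use Duhamel's formula, and subtract the mean. This gives
$$\Delta_hP_tf-P^0_t\Delta_hf=\mu(\Delta_hP^0_tf)+\int_0^tP^0_{t-r}\,J'_h\tau_hP^0_rf\,dr.$$
The claim follows from (14) and (16). ∎

Now define
$$Af(x,v)=\int_0^1f(x+se,v)\,ds,\qquad\langle f\rangle_\alpha=\big\|A|f|\big\|_\alpha.$$

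**Lemma 12.** *For continuous tempered $f$, we have $\langle P^0_tf\rangle\lesssim e^{-ct}\langle f\rangle$.*

*Proof.* *Step 1: decay after averaging.* Set $\phi(x,v)=-\int_0^1(1-s)f(x+se,v)\,ds$. Then $\partial_e\phi=f-Af$, and both $\|\phi\|_\alpha$ and $\|Af\|_\alpha$ are at most $\langle f\rangle_\alpha$.

Apply $A$ to Lemma 11 for $\phi$ and let $h\to0$. Since $P_t\phi$ is continuous,
$$A\Delta_hP_t\phi\to\tau_1P^0_t\phi-P^0_t\phi.$$
By dominated convergence, $AP_t^0\Delta_h\phi\to AP^0_t(f-Af)$. Using (14) for $\phi$ and for $Af$, we get
$$\|AP^0_tf\|\lesssim e^{-ct}\langle f\rangle.$$

*Step 2: positivity.* Apply Step 1 to $|f|$ and use $|P_tf|\le P_t|f|$. Then
$$\langle P_tf\rangle\lesssim\mu(|f|)+e^{-ct}\langle f\rangle.\tag{17}$$
Fubini's theorem and (13) give
$$\mu(e^{\psi/4}|f|)\le C\langle f\rangle_{1/4}\int e^{\psi/4-3\psi/8}\,dx\le C\langle f\rangle_{1/4}.$$
In particular $\langle P_tf\rangle\lesssim\langle f\rangle$, and we may assume $\mu(f)=0$.

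*Step 3: decay in $L^1$.* Let $g$ be the sign of $P_tf$. By (15) and (14),
$$\mu(|P_tf|)=\mu(f\,SP^0_tSg)\le Ce^{-ct}\mu(e^{\psi/4}|f|)\lesssim e^{-ct}\langle f\rangle.$$
Applying (17) to $P_tf$ now gives $\langle P_{2t}f\rangle\lesssim e^{-ct}\langle f\rangle$. ∎

*Proof of (5).* Let $g\in\mathcal D$ and $u_t=P^0_tg$. By (14) and Lemma 11,
$$\|u_t\|+\|\Delta_hu_t\|\lesssim e^{-ct}N(g).$$
This controls the first two terms of $N(u_t)$.

For a continuous function of one variable, $\Delta^2_h\phi$ is the convolution of $\phi''$ with a probability density on $[-|h|,|h|]$. Hence
$$\int_0^1|\Delta^2_h\phi|\le|\phi''|\big((-1,2)\big),\qquad|\phi''|\big((0,1)\big)\le\liminf_{h\to0}\int_0^1|\Delta^2_h\phi|.$$
It therefore suffices to show $\langle\Delta_h^2u_t\rangle\lesssim e^{-ct}N(g)$, uniformly in $h$ and $e$.

We have $\Delta^2_h(Ju_r)=J\Delta^2_hu_r+H_r$, where
$$H_r=J''_hu_r+J'_h\Delta_hu_r+J'_{-h}\Delta_{-h}u_r.$$
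The curvature bound on the rates gives $\langle H_r\rangle\lesssim e^{-cr}N(g)$. Duhamel's formula gives
$$\Delta^2_hu_t=\mu(\Delta^2_hu_t)+P^0_t\Delta^2_hg+\int_0^tP^0_{t-r}H_r\,dr.$$
The first term is bounded by (16), and the other two by Lemma 12. ∎

### B.3 Curvature along the flow

**Lemma 13.** *For $g\in\mathcal D$, we have $\|\bar\kappa(t,\cdot)\|\lesssim e^{-ct}N(g)$.*

*Proof.* Fix $(x,v)$ and set $t'=t\wedge1$. In this proof, "bounded" means at most $Ce^{-ct}e^{\beta\psi(x)}N_\alpha(g)$, with the quantifiers of $\lesssim$.

By (5) and (8), the function $(s,y)\mapsto u_{t-s}(y,w)$ has bounded Lipschitz norm for $s\le t'$ and $y$ within a fixed distance of $x$. By the product rule and the bound on the rates, it suffices to bound the curvature on $(0,t')$ of
$$\phi(s)=u_{t-s}(x+sv,w),\qquad w\in\{v,R_1v,\dots,R_dv\}.$$

The vector $\xi=v-w$ is $0$ or $\pm2e_i$. Set $H(r,s)=Ju_{t-r}(x+rw+s\xi,w)$. Equation (8), started from $(x+s\xi,w)$, gives
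$$\phi(s)=u_t(x+s\xi,w)-\int_0^sH(r,s)\,dr.$$
The first term has bounded curvature by (5). The function $H$ has bounded Lipschitz norm on $[0,t']^2$. Each $H(r,\cdot)$ has bounded curvature, because $N(Ju_{t-r})\lesssim N(u_{t-r})$. Finally,
$$\int_0^sH(r,s)\,dr=\int_0^sH(r,r)\,dr+\int_0^{t'}\big[H(r,s\vee r)-H(r,r)\big]\,dr.$$
The first integral has a derivative with bounded Lipschitz constant. In the second, the curvature of each integrand is at most that of $H(r,\cdot)$ plus the Lipschitz constant of $H$. ∎

### B.4 Drift condition

The next function is a truncated version of the Lyapunov function of Bierkens, Roberts and Zitt (2019).

**Lemma 14.** *For $\alpha\in(0,1/4]$, set $a(s)=1+\min(s_+,1)$ and*
$$U(y,v)=e^{\alpha\psi(y)}\prod_ia(v_i\partial_i\psi(y)),\qquad V_\alpha=T_{\delta/2}U.$$
*There are constants $C,C_0$, independent of $\delta$, such that*
$$C^{-1}e^{\alpha\psi/2}\le V_\alpha\le Ce^{2\alpha\psi},\qquad\bar P^nV_\alpha\le e^{-t_n}V_\alpha+C_0.$$

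*Proof.* The first claim follows from (13). Let $p=\nabla\psi(y)$. Since $\log a$ is Lipschitz,
$$T_\delta U(y,w)\le e^{\alpha\psi(y)+C\delta M(y)}\prod_ie^{\alpha\delta w_ip_i}a(w_ip_i).$$
Under $e^{\delta J}$ started at $(y,v)$, the coordinates $w_i$ are independent. With $q=\delta|p_i|$, we claim that
$$\mathbb E\big[e^{\alpha\delta w_ip_i}a(w_ip_i)\big]\le e^{C\delta-\alpha q}\,a(v_ip_i).$$

If $|p_i|\le1$, this holds because a flip has probability at most $2\delta$. Let $|p_i|>1$ and first take canonical rates. If $v_ip_i<0$, the expectation equals $e^{-\alpha q}$. If $v_ip_i>0$, it equals
$$e^{-\alpha q}\big(2e^{-(1-2\alpha)q}+1-e^{-q}\big)\le e^{-\alpha q}\big(2-(1-e^{-q/2})^2\big)\le2e^{-\alpha q}.$$
The smooth rates add a Poisson clock of rate at most $e^{-|p_i|}$. This adds at most $2\delta e^{-|p_i|+\alpha q}\le2\delta e^{-\alpha q}$ to the expectation, which proves the claim.

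Taking the product over $i$ and using $M=o(|\nabla\psi|)$, we get
$$e^{\delta J}T_\delta U\le e^{\delta(CM-\alpha|\nabla\psi|)}U\le e^{-\delta}U+C\delta.$$
Since $\bar PV_\alpha=T_{\delta/2}\,e^{\delta J}T_\delta U$, iteration completes the proof. ∎

*Proof of (6).* We may assume $\mu(g)=0$. At a point $(x,v)$, use Lemma 10 with $K_r=\{(y,w):|y-x|_\infty\le r\}$. Then $\Lambda$ is polynomial in $x$, and (5) gives $\|\ell(t,\cdot)\|\lesssim e^{-ct}N(g)$.

Given $\bar Z_{k-1}$, the next step contains a jump with probability at most $\delta\Lambda$. Lemma 14 gives $\sup_k\|\bar P^kf\|\lesssim\|f\|$. Inserting these bounds and Lemma 13 in (12), we obtain
$$\|\bar P^ng-P_{t_n}g\|\lesssim\delta^2N(g)\sum_{k<n}\big(\mathbf 1_{b\mid k}+\delta\big)e^{-ct_{n-k-1}}.$$
Since $t_b\ge1/2$, the sum is bounded uniformly in $n$ and $\delta$. ∎

## Appendix C. Proofs of Theorems 6 and 7

### C.1 Evolution of densities

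Write $\iota(f)=(Sf)\mu$. For the ZZS, (15) says that $\iota(f)P_t=\iota(P_tf)$. We derive a discrete counterpart.

Let $\bar P_0$ be the kernel **DBD**, either for the canonical ZZS or for the BPS without refreshment. One step leads from $z=(x,v)$ to $z'=(x',w)$, where $y=x+\delta v/2$ and $x'=y+\delta w/2$. Define
$$\mathcal W(z,z')=\psi(x')-\psi(x)-\langle x'-x,\nabla\psi(y)\rangle,\qquad\hat Pf(z)=\mathbb E_z\big[f(z')\,e^{-\mathcal W(z,z')}\big].$$

**Lemma 15.** *We have $\iota(f)\bar P_0=\iota(\hat Pf)$.*

*Proof.* A step selects one of finitely many volume-preserving maps: a set of flips, or the choice whether to reflect. The reversed step, from $(x',-w)$ to $(x,-v)$, makes the same selection at the same midpoint $y$.

Let $p=\nabla\psi(y)$. A flip or reflection has the same probability in both directions, and contributes nothing to $\langle v+w,p\rangle$. For an unflipped coordinate, the forward probability is $e^{-\delta v_ip_i}$ times the backward one. For an unreflected velocity, the factor is $e^{-\delta\langle v,p\rangle}$.

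In all cases the ratio of forward to backward probability is $e^{-\langle x'-x,p\rangle}$. Therefore
$$e^{-\psi(x)}\,\mathbb P(\text{forward})=e^{-\psi(x')}\,\mathbb P(\text{backward})\,e^{\mathcal W(z,z')}.$$
Reversal changes the sign of $\mathcal W$, so the change of variables $z\mapsto z'$ concludes the proof. ∎

Let $\Pi$ denote a polynomial bound in $x$. Taylor's formula at $y$ gives
$$|\mathcal W|\le CM(x),\qquad|\mathcal W|\le\big(\delta^2\mathbf 1_{w\ne v}+\delta^3\big)\Pi(x).$$
Moreover $\mathbb P(w\ne v)\le\delta\Pi(x)$. Hence
$$\mathbb E_z|e^{-\mathcal W}-1|\le\delta^3\Pi\,e^{CM},\qquad\mathbb E_z|e^{-\mathcal W}-1+\mathcal W|\le\delta^5\Pi\,e^{CM}.\tag{18}$$
Under Assumption 4, the function $e^{CM}$ is tempered. For the ZZS we thus have
$$\|(\hat P-\bar P)f\|\lesssim\delta^3\|f\|.\tag{19}$$

### C.2 Proof of Theorem 7

Here $M$ is bounded and $\pi$ has Gaussian tails. Refreshments preserve $\mu$ and do not move $x$. By Lemma 15 and (18),
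$$\|\mu\bar P-\mu\|_V\le a\int e^{a|x|}\,|\hat P1-1|\,d\mu\le C\delta^3.$$
By (7),
$$\|\mu\bar P^n-\mu\|_V\le\sum_{k<n}\|(\mu\bar P-\mu)\bar P^k\|_V\le C\delta^3\sum_{k\ge0}e^{-ct_k}\le C\delta^2.$$
Apply (7) once more, with $\nu'=\mu$ and with $\nu=\delta_z$ or $\nu=\mu_\delta$. ∎

### C.3 Proof of Theorem 6

Let $V=V_{1/16}$ be as in Lemma 14, and set $|f|_1=\mu(e^{\psi/8}|f|)$. Then
$$\|\eta\|_*\le C\|\eta\|_V,\qquad\|\eta\bar P^n\|_V\le C\|\eta\|_V,\qquad\|\iota(f)\|_V\le C|f|_1\lesssim\|f\|.$$

As BDM observe, the chain is periodic and reducible. Define the *class* of a state by
$$\Gamma(x,v)=x+\delta v/2\pmod{2\delta\mathbb Z^d}.$$
Each step adds $\delta\mathbf 1$ to $\Gamma$, where $\mathbf 1=(1,\dots,1)$. The ergodicity theorem of BDM for this chain requires every $|\partial_i\psi|$ to tend to infinity. This fails for confining potentials when $d\ge2$, so we prove the estimate we need.

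**Lemma 16.** *There are $c,C,\delta_0>0$ with the following property. If $\delta\le\delta_0$, $\|\eta\|_V<\infty$ and the image of $\eta$ under $\Gamma$ is zero, then $\|\eta\bar P^n\|_V\le Ce^{-ct_n}\|\eta\|_V$.*

*Proof.* We use Harris' theorem in the form given by Hairer and Mattingly (2011). Suppose a kernel satisfies $PV\le\gamma V+C_0$ with $\gamma<1$. Suppose also that $P(z,\cdot)\ge\varepsilon\nu$ on $\{V\le R\}$, for a probability measure $\nu$ and some $R>2C_0/(1-\gamma)$. Then $P^k$ contracts measures of total mass zero geometrically in $\|\cdot\|_V$, with constants depending only on $\gamma,C_0,R,\varepsilon$.

Take $\gamma=e^{-1}$ and fix such an $R$. Let $x_*$ minimise $\psi(x)-2\langle\mathbf 1,x\rangle$. Choose $\rho>0$ such that $1\le\partial_i\psi\le3$ for all $i$ on $\{|x-x_*|_\infty\le6\rho\}$. Let
$$O=\{|x-x_*|_\infty\le\rho\}\times\{\mathbf 1\}.$$
Apply (6) and (14) to a smooth bump function supported in $O$. This gives $T_0\ge1$, $\delta_0\le\min(\rho,1)$ and $\varepsilon_0>0$ such that $\bar P^n(z,O)\ge\varepsilon_0$ whenever $V(z)\le R$, $t_n\ge T_0$ and $\delta\le\delta_0$.

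From $(x,\mathbf 1)\in O$, run $m=\lceil4\rho/\delta\rceil$ steps. Prescribe that coordinate $i$ flips exactly once, at step $k_i\in\{1,\dots,m\}$. This event has probability at least $(e^{-15\rho}\delta/2)^d$. It ends with velocity $-\mathbf 1$ at the position with coordinates $x_i+(2k_i-1)\delta-t_m$.

As the $k_i$ vary, these endpoints include every state $(x',-\mathbf 1)$ of class $\Gamma(x,\mathbf 1)+t_m\mathbf 1$ with $|x'-x_*|_\infty\le2\rho$. There are at least $(\rho/\delta)^d$ such states.

Choose $n$ with $t_n\in[T_0,T_0+2]$ and $n+m$ even. Then $\bar P^{n+m}$ preserves each class. On each class it satisfies both hypotheses of Harris' theorem, with constants independent of $\delta$ and of the class. Intermediate times are handled by Lemma 14. To conclude, disintegrate $\eta_+$ and $\eta_-$ over their common image under $\Gamma$. ∎

For any $\eta$ with $\|\eta\|_V<\infty$, Lemma 16 applies to $\eta\bar P^2-\eta$. Summing the resulting geometric series shows that $\eta\bar P^{2n}$ converges, and that
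$$\sup_n\|\eta\bar P^n-\eta\|_V\le C\delta^{-1}\|\eta\bar P-\eta\|_V.\tag{20}$$

**Lemma 17.** *For $g\in\mathcal D$ with $\mu(g)=0$,*
$$\sum_{k\ge0}\big|(\bar P-P_\delta)P_{t_k}g\big|_1\lesssim\delta^2N(g),\qquad\sup_n\|\iota(g)\bar P^n-\iota(P_{t_n}g)\|_V\lesssim\delta^2N(g).$$

*Proof.* Apply Lemma 10 to each term of the sum. By (5), the third order remainders add up to $\lesssim\delta^2N(g)$.

Group the curvature terms by writing $k+1=l-j$, where $l$ is a positive multiple of $b$ and $0\le j<b$. In the term with index $j$, substitute $\varphi_{t_j}z$ for $z$. This preserves Lebesgue measure. By (11), (13) and Lemma 13,
$$\sum_{j<b}\int\kappa_{t_{l-j},z}\big((0,\delta)\big)\,e^{-7\psi/8}\,dz\le C\int\bar\kappa(t_l,z)\,e^{-7\psi/16}\,dz\lesssim e^{-ct_l}N(g).$$
Summing over $l$ proves the first bound.

For the second, Lemma 15 gives
$$\iota(g)\bar P^n-\iota(P_{t_n}g)=\sum_{k<n}\iota\big((\hat P-P_\delta)P_{t_k}g\big)\,\bar P^{n-k-1}.$$
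Write $\hat P-P_\delta=(\hat P-\bar P)+(\bar P-P_\delta)$. The first part is controlled by (19) and (14), and the second by the first bound. ∎

Now write $\nu=\mu+\iota(g)$ with $g=Sf-1$, so that $\nu P_t=\mu+\iota(P_tg)$. By Lemma 15 and (19), $\|\mu\bar P-\mu\|_V\le C\delta^3$. Then (20) gives $\sup_n\|\mu\bar P^n-\mu\|_V\le C\delta^2$. Lemma 17 handles $\iota(g)$, and Theorem 6 follows. ∎

## Appendix D. Proof of Theorem 8

Since $\mu\bar P^{2n}$ converges, the limit $\mu_\delta$ exists and is invariant. The functions $\psi_2$ and $\psi_3$ belong to $\mathcal D$, and $\mu(\psi_3)=0$ because $\psi_3$ is odd in $v$. Set
$$\zeta=\int_0^\infty P_t\psi_3\,dt,\qquad\zeta_0=\int_0^\delta P_t\psi_3\,dt,\qquad f_*=\frac{\psi_2-\mu(\psi_2)}8+\frac\zeta{12}.$$
By (5), $f_*\in\mathcal D$ and $N_\alpha(\zeta_0)\le C_\alpha\delta$ for every $\alpha$. Also $\mu(f_*)=0$ and $f_2=-Sf_*$. Let
$$\tilde\mu=\iota(1+\delta^2f_*)=(1-\delta^2f_2)\mu.$$

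Below, $O(\delta^k)$ denotes a term bounded by $\delta^k$ times a tempered function that does not depend on $\delta$. By (18), (19) and the identity $P_\delta\zeta=\zeta-\zeta_0$,
$$(\hat P-I)(1+\delta^2f_*)(z)=\mathbb E_z\Big[\frac{\delta^2}8\big(\psi_2(z')-\psi_2(z)\big)-\mathcal W\Big]-\frac{\delta^2}{12}\zeta_0(z)+\frac{\delta^2}{12}(\bar P-P_\delta)\zeta(z)+O(\delta^5).\tag{21}$$

We expand at the midpoint $y$. Write $\psi_k^\pm=\psi_k(y,w)\pm\psi_k(y,v)$. Then
$$\mathcal W=\frac{\delta^2}8\psi_2^-+\frac{\delta^3}{48}\psi_3^++\frac{\delta^4}{384}\psi_4^-+O(\delta^5),$$
$$\psi_2(z')-\psi_2(z)=\psi_2^-+\frac\delta2\psi_3^++\frac{\delta^2}8\psi_4^-+O(\delta^3).$$
The terms $\psi_2^-$ cancel in (21). The term $\psi_4^-$ vanishes unless $w\ne v$, which has probability $O(\delta)$. So the expectation in (21) equals
$$\frac{\delta^3}{24}\,\mathbb E_z\psi_3^++O(\delta^5)=\frac{\delta^2}{12}\Big(\delta\,\psi_3(y,v)+\frac{\delta^2}2J\psi_3(y,v)\Big)+O(\delta^5).$$
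By (10) and the midpoint rule, the bracket equals $\zeta_0(z)+O(\delta^3)$. Thus the first two terms of (21) cancel up to $O(\delta^5)$.

For the third term, note that $\zeta=\sum_{k\ge0}P_{t_k}\zeta_0$. Lemma 17 gives
$$|(\bar P-P_\delta)\zeta|_1\le C\delta^2N_\alpha(\zeta_0)\le C\delta^3.$$
By Lemma 15 we conclude that $\|\tilde\mu\bar P-\tilde\mu\|_V\le C\delta^5$. Then (20) gives $\sup_n\|\tilde\mu\bar P^n-\tilde\mu\|_V\le C\delta^4$.

Finally, Lemma 17 and (14) give $\|\iota(f_*)\bar P^n\|_V\le C(e^{-ct_n}+\delta^2)$. Since $\mu=\tilde\mu-\delta^2\iota(f_*)$,
$$\|\mu\bar P^n-\tilde\mu\|_V\le C\big(\delta^4+\delta^2e^{-ct_n}\big).$$
Letting $n\to\infty$ proves the theorem. ∎
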